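\documentclass[11pt, reqno]{amsproc}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand*{\R}{{\mathbb R}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\Om}{\Omega}
\newcommand*{\EC}{\mathcal{E}}
\newcommand*{\uB}{\overline{u}}
\newcommand*{\wto}{\rightharpoonup}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Convergence of graph energy minimizers]
{A short proof of the convergence of graph energy minimizers on metric measure spaces of controlled geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Om$ be a bounded domain in a complete doubling metric measure space with a $2$-Poincar\'e inequality.
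Butaev, Luo and Shanmugalingam showed that solutions of Dirichlet problems on approximating graphs converge weakly, along a
subsequence, to a minimizer of a $\Gamma$-limit energy on $N^{1,2}_0(\Om)$. We give a short proof of their theorem.
Graph functions are extended to the space by one explicit linear formula, and the limit energy is written down in terms of
the weak limit of the discrete Green operators. No general theorem on $\Gamma$-convergence is used. The proof also
shows that the limit energy has only one minimizer.
\end{abstract}

\maketitle

\noindent
{\small \emph{Key words and phrases}: Harmonic functions, graph approximation, $\Gamma$-convergence, Green operator,
partition of unity, Dirichlet problem.}

\medskip

\noindent
{\small Mathematics Subject Classification (2020): Primary: 31E05. Secondary: 46E36, 49J45, 30L15.}

\section{Introduction}

Cheeger~\cite{Chee} proved that a complete doubling metric measure space with a $2$-Poincar\'e inequality carries a quadratic
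energy comparable to the upper gradient energy. Its construction depends on measurable charts that are not given
explicitly, so it offers no direct way to compute harmonic functions. Energies built from discretizations of the space were
later studied in~\cite{ACDiM, DS}, and Gill and Lopez~\cite{GL} showed that the approximating graphs inherit the doubling property
and the Poincar\'e inequality. Butaev, Luo and Shanmugalingam~\cite{BLS1} obtained a Dirichlet form as a $\Gamma$-limit of
energies on these graphs. A related construction from Korevaar-Schoen energies is in~\cite{ARB}.

In~\cite{BLS2}, Butaev, Luo and Shanmugalingam went on to prove that solutions of the graph Dirichlet problems converge, by taking the
$\Gamma$-limit in the weak topology. The purpose of this note is to give a simpler proof of that result,
\cite[Theorem~1.1]{BLS2}. We prove it in the following form. The graphs and their energies are those of~\cite{BLS2}, and
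are recalled in Section~\ref{Sec:2}.

\begin{thm}\label{thm:main}
Suppose that $(X,d)$ is complete, and that $\mu$ is doubling and supports a $2$-Poincar\'e inequality. Let $\Om\subset X$ be a
bounded domain with $\mu(X\setminus\Om)>0$, and let $f\in N^{1,2}(X)$. For each $r>0$ choose a graph approximation $X_r$,
let $E_r$ be the energy~\eqref{eq:Er} on $D^{1,2}_0(\Om_r)$, and let $\EC_r$ be the form~\eqref{eq:induced} that it induces on
$N^{1,2}_0(\Om)$. Then $E_r$ has a unique minimizer $\uB[r]$, and every sequence of positive numbers tending to $0$ has a
subsequence $(r_m)_m$ with the following properties.
\begin{enumerate}
\item[{\bf (a)}] The forms $\EC_{r_m}$ $\Gamma$-converge in the weak topology of $N^{1,2}_0(\Om)$ to an energy $\EC$, and for all
$u\in N^{1,2}_0(\Om)$,
\[
\EC(u)\le C\int_X g_{u+f}^2\,d\mu,\qquad \EC(u)-\min\EC\le C\int_\Om g_{u+f}^2\,d\mu .
\]
Here $C$ depends only on the doubling and Poincar\'e constants.
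\item[{\bf (b)}] The projections $u_m=P_{r_m}\uB[r_m]$ converge weakly in $N^{1,2}(X)$ to a function $u_\infty\in N^{1,2}_0(\Om)$,
which is the unique minimizer of $\EC$. In the terminology of~\cite{BLS2}, $u_\infty+f$ is the $\EC$-energy minimizer on $\Om$
with boundary data $f$.
\end{enumerate}
\end{thm}

The majorization in~(a) is stated in~\cite{BLS2} both with $X$ (in the abstract) and with $\Om$ (in the theorem), so we prove a
bound of each kind. A constant is subtracted in the second one because $E_r$ also counts the edges outside $\Om$, whose
contribution depends only on $f$. Equivalently, the normalized forms $\EC_r-\min\EC_r$, which have the same minimizers, have a
limit majorized by the upper gradient energy on $\Om$ alone.

The map $P_r$ comes from the next theorem, whose parts (a)--(c) recover~\cite[Theorem~1.2]{BLS2}. Here $A_r$ takes averages
around the vertices, $Q_r$ is the graph Dirichlet energy, and $\Lip_c(\Om)$ is the class of Lipschitz functions on $X$ with compact
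support in $\Om$.

\begin{thm}\label{thm:proj}
Under the hypotheses of Theorem~\ref{thm:main}, there are linear maps $P_r:L^2(X_r)\to N^{1,2}(X)$, $r>0$, such that
\begin{enumerate}
\item[{\bf (a)}] $A_rP_ra=a$ for all $a\in L^2(X_r)$;
\item[{\bf (b)}] $\int_Xg_{P_ra}^2\,d\mu\le C\,Q_r(a)$, with $C$ depending only on the doubling constant;
\item[{\bf (c)}] $P_r$ maps $D^{1,2}_0(\Om_r)$ into $N^{1,2}_0(\Om)$;
\item[{\bf (d)}] if $v\in\Lip_c(\Om)$, then $A_rv\in D^{1,2}_0(\Om_r)$ for all small $r$, and $P_rA_rv\to v$ weakly in
$N^{1,2}_0(\Om)$ as $r\to0^+$.
\end{enumerate}
\end{thm}

The proof in~\cite{BLS2} has two stages, and we simplify both. First, the projection is built there either from a Whitney cover,
with a case analysis for the Lipschitz bound, or from an infimum of path integrals, with a chaining argument. We use a
partition of unity at the single scale $r$, given by formula~\eqref{eq:psi}. Second, the limit energy is obtained there from
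a compactness theorem for $\Gamma$-convergence in weak topologies, followed by metrization and a sequential characterization of
the limit~\cite[Chapter~8]{DalMaso}. A further argument then identifies $u_\infty$ as a minimizer. We use the linearity of the
discrete problem to obtain
\[
\EC(u_\infty+G\ell)=\lim_{m\to\infty}\min E_{r_m}+\ell(G\ell),\qquad \ell\in N^{1,2}_0(\Om)^*,
\]
where $G$ is the weak limit of the discrete Green operators. The $\Gamma$-convergence is checked by expanding a square, and the
minimality of $u_\infty$ can be read off from the formula. Beyond the basic calculus of upper gradients and elementary functional
analysis, we rely only on the three standard facts (F1)--(F3) below.

The ingredients have precedents. The idea of inducing $\EC_r$ through a projection and working in the weak topology is
from~\cite{BLS2}. Lemma~\ref{lem:avg} is a localized form of the easy half of~\cite[Theorem~1.1(1)]{BLS1}, with the same proof.
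Murugan~\cite[Lemma~2.5]{Mur} used Voronoi cells to build a partition of unity whose members equal $1$ near the points of a net,
and~\eqref{eq:psi} is an explicit Lipschitz version of that idea. Passing to the limit in the solution operators and then inverting
is the classical method of $G$-convergence, which goes back to Spagnolo~\cite{Spa}; see also~\cite[Chapter~13]{DalMaso}. Our
contribution is to combine these into a direct proof.

Section~\ref{Sec:2} fixes notation and collects the background. Theorem~\ref{thm:proj} is proved in Section~\ref{Sec:3}.
In Section~\ref{Sec:4} we construct the $\Gamma$-limit, and in Section~\ref{Sec:5} we finish the proof of Theorem~\ref{thm:main}.

\section{Background}\label{Sec:2}

From now on $X$, $\Om$ and $f$ are as in Theorem~\ref{thm:main}. Balls are open, and the doubling property means that
$0<\mu(B(x,2r))\le C_D\,\mu(B(x,r))<\infty$ for all $x\in X$ and $r>0$. The letter $C$ denotes constants that depend only on $C_D$
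and on the constants $C_P,\lambda$ in~\eqref{eq:PI}.

\subsection{Newton-Sobolev spaces}

A Borel function $g\ge0$ is an \emph{upper gradient} of $v$ if $|v(x)-v(y)|\le\int_\gamma g\,ds$ for every rectifiable path $\gamma$,
where $x,y$ are its end points. If $v$ is locally Lipschitz, then $\Lip v(z)=\limsup_{y\to z}|v(y)-v(z)|/d(y,z)$ is an upper
gradient of $v$. The space $N^{1,2}(X)$ consists of the square integrable functions with an upper gradient in $L^2(X)$. Each such $v$
has a minimal $2$-weak upper gradient $g_v$, and $g_{v+w}\le g_v+g_w$ almost everywhere. We write
\[
\|v\|:=\|g_v\|_{L^2(X)}=\inf\{\|g\|_{L^2(X)}\,:\,g\text{ is an upper gradient of }v\}.
\]
With the norm $\|v\|_{L^2(X)}+\|v\|$, and functions at distance zero identified, $N^{1,2}(X)$ is a Banach space. The functions
that vanish on $X\setminus\Om$ outside a set of zero $2$-capacity form the closed subspace
\[
H:=N^{1,2}_0(\Om).
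\]
See~\cite{BB, HKST} for these notions. The $2$-Poincar\'e inequality gives constants $C_P,\lambda\ge1$ such that
\begin{equation}\label{eq:PI}
\fint_B|v-v_B|\,d\mu\le C_P\,\rho\left(\fint_{\lambda B}g_v^2\,d\mu\right)^{1/2}
\end{equation}
for every $v\in N^{1,2}(X)$ and every ball $B$ of radius $\rho$, where $v_B=\fint_Bv\,d\mu$.

The following facts hold under our hypotheses.
\begin{enumerate}
\item[(F1)] $\|\cdot\|$ is an equivalent norm on $H$ \cite[Corollary~5.54]{BB}.
\item[(F2)] $N^{1,2}(X)$ is reflexive and separable (\cite{Chee}; see~\cite{AHM} for an elementary proof). Hence so are $H$ and
its dual $H^*$.
\item[(F3)] $\Lip_c(\Om)$ is dense in $H$ (\cite[Theorem~4.8]{Sh}; see also~\cite[Chapter~5]{BB}).
\end{enumerate}
We equip $H$ with $\|\cdot\|$ and $H^*$ with the dual norm $\|\cdot\|_*$, and denote weak convergence in $H$ by $\wto$.

\begin{remark}\label{rem:weak}
If a bounded sequence in $H$ converges in $L^1(\Om)$ to some $v\in H$, then it converges weakly to $v$. Indeed, by~(F2) every
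subsequence has a weakly convergent subsequence, and its limit is $v$ because $H$ embeds continuously and injectively in $L^1(\Om)$.
\end{remark}

\subsection{Graph approximations}

Let $X_r$ be a maximal $r$-separated subset of $X$. Thus distinct points of $X_r$ are at distance at least $r$, and the balls
$B(x,r)$, $x\in X_r$, cover $X$. For $x,y\in X_r$ write $x\sim y$ if $0<d(x,y)\le3r$. By the doubling property, the number of points of
$X_r$ in a ball of radius $Tr$ is bounded in terms of $T$ and $C_D$. In particular, the vertices have uniformly bounded degree.
For $x\in X_r$, $v\in L^1_{loc}(X)$ and $a:X_r\to\R$, put
\[
\mu_r(x)=\mu(B(x,r/4)),\qquad A_rv(x)=\fint_{B(x,r/4)}v\,d\mu,
\]
\[
Q_r(a)=\sum_{x\in X_r}\sum_{y\sim x}\frac{|a(y)-a(x)|^2}{r^2}\,\mu_r(x).
\]
(In~\cite{BLS2}, $A_rv$ is denoted by $v_r$.) The set $\Om_r=\{x\in X_r: B(x,20r)\subset\Om\}$ is finite, and $D^{1,2}_0(\Om_r)$ is the
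space of functions on $X_r$ that vanish off $\Om_r$. The graph energy with boundary data $f$ is
\begin{equation}\label{eq:Er}
E_r(a)=Q_r(a+A_rf),\qquad a\in D^{1,2}_0(\Om_r).
\end{equation}
For $S\subset X_r$, let $Q_r(a;S)$ be the sum of those terms of $Q_r(a)$ for which $x\in S$ or $y\in S$.

\begin{lem}\label{lem:avg}
Let $v\in N^{1,2}(X)$, $S\subset X_r$ and $W=\bigcup_{x\in S}B(x,4\lambda r)$. Then $Q_r(A_rv;S)\le C\int_Wg_v^2\,d\mu$.
In particular, $Q_r(A_rv)\le C\|v\|^2$.
\end{lem}

\begin{proof}
Let $x\in S$, $y\sim x$ and $B=B(x,4r)$. The balls $B(x,r/4)$ and $B(y,r/4)$ lie in $B$ and have measure at least $\mu(B)/C$.
By~\eqref{eq:PI},
\[
|A_rv(x)-A_rv(y)|\le C\fint_B|v-v_B|\,d\mu\le Cr\left(\fint_{\lambda B}g_v^2\,d\mu\right)^{1/2}.
\]
So the terms of $Q_r(A_rv)$ indexed by $(x,y)$ and $(y,x)$ are at most $C\int_{\lambda B}g_v^2\,d\mu$. Now sum over $y\sim x$ and
$x\in S$, using the bound on the degree and the bounded overlap of the balls $B(x,4\lambda r)$.
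\end{proof}

\section{Proof of Theorem~\ref{thm:proj}: a formula for the projection map}\label{Sec:3}

For $x\in X_r$ and $z\in X$ set
\begin{equation}\label{eq:psi}
\psi_x(z)=\Bigl(\frac r2+\dist(z,X_r)-d(z,x)\Bigr)_+,
\end{equation}
and define
\[
\sigma=\sum_{x\in X_r}\psi_x,\qquad \varphi_x=\frac{\psi_x}{\sigma},\qquad P_ra=\sum_{x\in X_r}a(x)\,\varphi_x .
\]
Each $\psi_x$ is $2$-Lipschitz, and it vanishes outside $B(x,3r/2)$ because $\dist(z,X_r)<r$. A vertex $x$ nearest to $z$ has
$\psi_x(z)=r/2$, so $\sigma\ge r/2$. Thus $(\varphi_x)_x$ is a locally finite partition of unity. Since
$|P_ra|^2\le\sum_xa(x)^2\varphi_x$ and $\int_X\varphi_x\,d\mu\le C\mu_r(x)$, the linear map $P_r$ sends $L^2(X_r)=L^2(X_r,\mu_r)$
into $L^2(X)$.

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
(a) Let $z\in B(x,r/4)$ and $y\in X_r\setminus\{x\}$. Then $\dist(z,X_r)<r/4$ and $d(z,y)>3r/4$, so $\psi_y(z)=0$. Hence
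$P_ra=a(x)$ on $B(x,r/4)$.

(b) Fix $x\in X_r$. On $B(x,r)$ the function $\psi_y$ vanishes unless $d(x,y)<5r/2$, in which case $y=x$ or $y\sim x$. So on this ball
$\sigma$ is $C$-Lipschitz and
\[
P_ra=a(x)+\sum_{y\sim x}\bigl(a(y)-a(x)\bigr)\varphi_y .
\]
Moreover, for $z,z'\in B(x,r)$,
\[
|\varphi_y(z)-\varphi_y(z')|\le\frac{|\psi_y(z)-\psi_y(z')|+\varphi_y(z')\,|\sigma(z)-\sigma(z')|}{\sigma(z)}\le\frac Cr\,d(z,z').
\]
Therefore $P_ra$ is locally Lipschitz, and by the degree bound and the doubling property,
\[
\int_{B(x,r)}(\Lip P_ra)^2\,d\mu\le C\sum_{y\sim x}\frac{|a(y)-a(x)|^2}{r^2}\,\mu_r(x).
\]
Summing over $x$ gives (b). As $Q_r(a)\le Cr^{-2}\|a\|_{L^2(X_r)}^2$, it also gives $P_ra\in N^{1,2}(X)$.

(c) If $x\in\Om_r$, then $B(x,3r/2)\subset\Om$, so $\varphi_x=0$ on $X\setminus\Om$.

(d) If $A_rv(x)\ne0$, then $x$ is within distance $r/4$ of the support of $v$, which forces $x\in\Om_r$ when $r$ is small. For such $r$
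the functions $P_rA_rv$ are bounded in $H$, by (b), (c) and Lemma~\ref{lem:avg}. The number $P_rA_rv(z)$ is an average of values of
$v$ in $B(z,2r)$, so $P_rA_rv\to v$ uniformly. Now apply Remark~\ref{rem:weak}.
\end{proof}

\section{$\Gamma$-convergence in the weak topology via Green operators}\label{Sec:4}

Let $V_r=P_r(D^{1,2}_0(\Om_r))$, a finite-dimensional subspace of $H$. By Theorem~\ref{thm:proj}(a), $P_r$ is injective.
Following~\cite{BLS2}, we define $\EC_r:H\to[0,\infty]$ by
\begin{equation}\label{eq:induced}
\EC_r(P_ra)=E_r(a)\ \text{ for }a\in D^{1,2}_0(\Om_r),\qquad \EC_r=\infty\ \text{ on }H\setminus V_r .
\end{equation}

\begin{defn}\label{def:Gamma}
The sequence $(\EC_{r_m})_m$ \emph{$\Gamma$-converges} to $\EC$ in the weak topology if for every $u\in H$,
\[
\EC(u)=\sup_U\,\liminf_{m\to\infty}\,\inf_U\EC_{r_m}=\sup_U\,\limsup_{m\to\infty}\,\inf_U\EC_{r_m},
\]
where $U$ ranges over the weakly open subsets of $H$ that contain $u$.
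\end{defn}

For $v\in N^{1,2}(X)$ put $q_r(v)=Q_r(A_rv)$. This is a non-negative quadratic form, and we denote its symmetric bilinear form by
$q_r(v,w)$. Lemma~\ref{lem:avg} and Theorem~\ref{thm:proj}(a),(b) give
\begin{align}
&q_r(v)\le C\|v\|^2 &&\text{for }v\in N^{1,2}(X),\label{eq:upper}\\
&\|v\|^2\le C\,q_r(v)\quad\text{and}\quad\EC_r(v)=q_r(v+f) &&\text{for }v\in V_r.\label{eq:lower}
\end{align}
In particular, $q_r$ is an inner product on $V_r$. So there is a unique $h_r\in V_r$, and for each $\ell\in H^*$ a unique
$G_r\ell\in V_r$, such that
\begin{equation}\label{eq:Green}
q_r(h_r+f,v)=0\quad\text{and}\quad q_r(G_r\ell,v)=\ell(v)\qquad\text{for all }v\in V_r .
\end{equation}
The linear map $G_r:H^*\to H$ is the discrete Green operator. With $e_r=q_r(h_r+f)$, the first equation yields
\begin{equation}\label{eq:Pyth}
\EC_r(h_r+v)=e_r+q_r(v)\qquad\text{for }v\in V_r .
\end{equation}
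Taking $v=-h_r$ gives $e_r+q_r(h_r)=q_r(f)\le C\|f\|^2$, so $e_r$ and $\|h_r\|$ are bounded independently of $r$. Also,
$\|G_r\ell\|^2\le Cq_r(G_r\ell)=C\ell(G_r\ell)$, and so $\|G_r\ell\|\le C\|\ell\|_*$.

Consequently, every sequence of positive numbers tending to $0$ has a subsequence $(r_m)_m$ along which
\begin{equation}\label{eq:limits}
e_r\to e,\qquad h_r\wto u_\infty,\qquad G_r\ell\wto G\ell\ \text{ for every }\ell\in H^*,
\end{equation}
for some $e\ge0$, $u_\infty\in H$ and bounded linear map $G:H^*\to H$. Indeed, (F2) and a diagonal argument give this for $\ell$ in a
countable dense subset of $H^*$. By the uniform bound on $G_r$, the sequence $G_r\ell$ is then weakly Cauchy for every $\ell$, and so
weakly convergent by reflexivity. \emph{From now on, $r$ runs through this subsequence.}

\begin{lem}\label{lem:onto}
We have $\|\ell\|_*^2\le C\,\ell(G\ell)$ for all $\ell\in H^*$, and $G:H^*\to H$ is an isomorphism.
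\end{lem}

\begin{proof}
Let $v\in\Lip_c(\Om)$. For small $r$, the function $P_rA_rv$ lies in $V_r$ and has the same image under $A_r$ as $v$.
By~\eqref{eq:Green}, the Cauchy-Schwarz inequality and~\eqref{eq:upper},
\[
\ell(P_rA_rv)^2=q_r(G_r\ell,v)^2\le q_r(G_r\ell)\,q_r(v)\le C\,\ell(G_r\ell)\,\|v\|^2 .
\]
In the limit, Theorem~\ref{thm:proj}(d) gives $\ell(v)^2\le C\,\ell(G\ell)\|v\|^2$, and the first claim follows from~(F3).

Hence $\|\ell\|_*\le C\|G\ell\|$, so $G$ is an isomorphism onto a closed subspace of $H$. If $\ell\in H^*$ vanishes on this subspace,
then $\ell(G\ell)=0$, and so $\ell=0$. By the Hahn-Banach theorem, $G$ is onto.
\end{proof}

We can therefore define a norm-continuous function $\EC:H\to[0,\infty)$ by
\begin{equation}\label{eq:E}
\EC(u)=e+\ell(G\ell),\qquad\text{where }\ \ell=G^{-1}(u-u_\infty).
\end{equation}

\begin{lem}\label{lem:Gamma}
The forms $\EC_r$ $\Gamma$-converge to $\EC$ in the weak topology. Moreover, $\EC(u)\le\liminf_r\EC_r(v_r)$ for every sequence
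$v_r\wto u$.
\end{lem}

\begin{proof}
Write $u=u_\infty+G\ell$, and put $w_r=h_r+G_r\ell\in V_r$. By~\eqref{eq:Pyth} and~\eqref{eq:limits},
\begin{equation}\label{eq:recovery}
w_r\wto u\qquad\text{and}\qquad\EC_r(w_r)=e_r+\ell(G_r\ell)\to\EC(u).
\end{equation}
Every weak neighborhood $U$ of $u$ eventually contains $w_r$, so $\limsup_r\inf_U\EC_r\le\EC(u)$.

By~\eqref{eq:Green} we have $q_r(w_r+f,\cdot)=\ell$ on $V_r$. Expanding the square, we get for $v\in V_r$ that
\[
\EC_r(v)=\EC_r(w_r)+2\ell(v-w_r)+q_r(v-w_r).
\]
Since $q_r\ge0$, and $\EC_r=\infty$ off $V_r$, it follows that
\begin{equation}\label{eq:tangent}
\EC_r(v)\ge\EC(u)+2\ell(v-u)-\delta_r\qquad\text{for all }v\in H,
\end{equation}
where $\delta_r=\EC(u)-\EC_r(w_r)+2\ell(w_r-u)$ tends to $0$ by~\eqref{eq:recovery}. For $\eps>0$, the weak neighborhood
$U=\{v\in H:\ell(v-u)>-\eps\}$ of $u$ thus satisfies $\liminf_r\inf_U\EC_r\ge\EC(u)-2\eps$. This proves the $\Gamma$-convergence.
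Taking $v=v_r$ in~\eqref{eq:tangent} proves the last claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: minimizers and the energy bounds}\label{Sec:5}

\begin{proof}[Proof of part~{\rm (b)}]
By~\eqref{eq:Pyth}, which holds for every $r>0$, the function $h_r$ is the unique minimizer of $\EC_r$. So $\uB[r]=A_rh_r$ is the
unique minimizer of $E_r$, and $P_r\uB[r]=h_r$. By~\eqref{eq:limits}, $u_m=h_{r_m}$ converges to $u_\infty$ weakly in $H$, and hence
weakly in $N^{1,2}(X)$. By~\eqref{eq:E} and Lemma~\ref{lem:onto}, we have $\EC(u_\infty)=e$, and $\EC(u)>e$ for $u\ne u_\infty$.
\end{proof}

\begin{proof}[Proof of part~{\rm (a)}]
In view of Lemma~\ref{lem:Gamma}, only the two bounds remain. Both sides of each are norm-continuous in $u$, so by~(F3) we may assume
that $u\in\Lip_c(\Om)$. Put $F=u+f$. By Theorem~\ref{thm:proj}(d) and Lemmas~\ref{lem:Gamma} and~\ref{lem:avg},
\[
\EC(u)\le\liminf_r\EC_r(P_rA_ru)=\liminf_rQ_r(A_rF)\le C\int_Xg_F^2\,d\mu .
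\]
This is the first bound.

For small $r$, both $A_rF$ and $A_r(h_r+f)$ equal $A_rf$ off $\Om_r$. The edges with no end point in $\Om_r$ therefore cancel in the
difference $Q_r(A_rF)-e_r$. With $W_r=\bigcup_{x\in\Om_r}B(x,4\lambda r)$, Lemma~\ref{lem:avg} gives
\[
\EC(u)-e\le\liminf_rQ_r(A_rF;\Om_r)\le C\liminf_r\int_{W_r}g_F^2\,d\mu .
\]
It now suffices to show that $\mu(W_r\setminus\Om)\to0$. If $x\in\Om_r$ and $B(x,4\lambda r)\not\subset\Om$, then $B(x,r/4)$ is
contained in $L_r=\{z\in\Om:\dist(z,X\setminus\Om)<5\lambda r\}$. The balls $B(x,r/4)$ are pairwise disjoint, so
$\mu(W_r\setminus\Om)\le C\mu(L_r)$ by the doubling property. Finally, $\mu(L_r)\to0$ because $\Om$ is open and has finite measure.
\end{proof}

Theorem~\ref{thm:main} is now proved. We end by noting that the choice of projection does not affect the limit.

\begin{remark}
Let $\widetilde P_r:D^{1,2}_0(\Om_r)\to H$ be any maps, linear or not, that satisfy Theorem~\ref{thm:proj}(a),(b) with a constant
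independent of $r$, as do those of~\cite[Theorem~1.2]{BLS2}. Suppose that $a_r\in D^{1,2}_0(\Om_r)$ and that $E_r(a_r)$ is bounded.
Then $Q_r(a_r)$ is bounded by Lemma~\ref{lem:avg}, so $\eta_r=\widetilde P_ra_r-P_ra_r$ is bounded in $H$. Since $A_r\eta_r=0$,
for $B=B(x,r)$ with $x\in X_r$ we have
\[
\int_B|\eta_r|\,d\mu\le C\int_B|\eta_r-(\eta_r)_B|\,d\mu\le Cr\,\mu(B)^{1/2}\left(\int_{\lambda B}g_{\eta_r}^2\,d\mu\right)^{1/2}.
\]
Summing over the balls that meet $\Om$ and using the Cauchy-Schwarz inequality gives $\|\eta_r\|_{L^1(\Om)}=O(r)$. By
Remark~\ref{rem:weak}, $\eta_r\wto0$. So for the forms induced by $\widetilde P_r$, \eqref{eq:recovery} holds with
$\widetilde P_rA_rw_r$ in place of $w_r$, and~\eqref{eq:tangent} holds up to $o(1)$ along every sequence of bounded energy.
It follows that Theorem~\ref{thm:main} holds for $\widetilde P_r$, with the same subsequence, the same $\EC$ and the same $u_\infty$.
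\end{remark}

\end{document}
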